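\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,esint}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{oss}[teo]{Remark}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\PI}{\mathsf{PI}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\Mod}{\mathrm{Mod}}
\numberwithin{equation}{section}

\title{Weighted Sobolev spaces and averages of Lipschitz truncations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(X,\ud,\mm)$ be a doubling metric measure space with a $1$-Poincar\'e inequality. Ambrosio, Pinamonti and Speight proved that the spaces $H^{1,p}_\rho$, $W^{1,p}(X,\ud,\rho\mm)$ and $W^{1,p}_\rho$ coincide when the weight $\rho$ satisfies Zhikov's condition. We give a short constructive proof: the arithmetic means of the Lipschitz truncations of $f$ at the levels $2,4,\dots,2^n$ converge to $f$ in the weighted norm, along a sequence of integers $n$ independent of $f$. No reflexivity, differentiable structure, variational argument or change of weight is needed. We also remove reflexivity from the proof that the first two spaces coincide without Zhikov's condition.
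\end{abstract}

\maketitle

\section{Introduction}

A weight $\rho$ on a metric measure space $(X,\ud,\mm)$ can enter the definition of a Sobolev space with exponent $p\in(1,\infty)$ in several ways. One may apply the theory of \cite{Che,Sha} to the measure $\rho\mm$, which gives $W^{1,p}(X,\ud,\rho\mm)$. One may instead keep the minimal $1$-weak upper gradient $|\nabla f|_w$ relative to $\mm$ and use the weight only to measure its size. This gives
\[
W^{1,p}_\rho=\bigl\{f\in W^{1,1}(X,\ud,\mm):\ f,\ |\nabla f|_w\in L^p(\rho\mm)\bigr\}.
\]
Finally, one may take the closure $H^{1,p}_\rho$ of the Lipschitz functions in $W^{1,p}_\rho$.

These spaces were compared by Ambrosio, Pinamonti and Speight \cite{APS}, assuming that $(X,\ud,\mm)$ is doubling with a $1$-Poincar\'e inequality, that $\rho\in L^1_{\rm loc}(\mm)$ and that $\rho^{-1}\in L^{1/(p-1)}(\mm)$. Their main theorem \cite[Theorem 4.1]{APS} asserts that
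\begin{equation}\label{eq:main}
H^{1,p}_\rho=W^{1,p}(X,\ud,\rho\mm)=W^{1,p}_\rho
\end{equation}
whenever
\begin{equation}\label{eq:Z}
\liminf_{n\to\infty}\frac1{n^p}\,\|\rho\|_{L^n(\mm)}\|\rho^{-1}\|_{L^n(\mm)}<\infty .
\end{equation}
They also show that the first equality holds without \eqref{eq:Z} \cite[Theorem 3.6]{APS}. Condition \eqref{eq:Z} is due to Zhikov \cite{Zhi}, who treated Euclidean domains with $p=2$. Other exponents, including variable ones, are covered in \cite{Sur,ZS}.

The proof in \cite{APS}, modelled on \cite{Zhi}, is by contradiction. Cheeger's differentiable structure is used to show that $W^{1,p}_\rho$ is reflexive, which provides a nonzero element orthogonal to $H^{1,p}_\rho$. Testing the orthogonality with Lipschitz truncations bounds the limit in \eqref{eq:Z} from below, and a new weight comparable to $\rho$ is then built to violate this bound. The authors ask for a more direct explanation of \eqref{eq:main}.

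We provide one by writing down the approximating functions. Given $f\in W^{1,p}_\rho$, let $g=|f|+|\nabla f|_w$, and let $f_\lambda$ be the usual $C\lambda$-Lipschitz function which agrees with $f$ where the maximal function $Mg$ is at most $\lambda$. We prove that
\begin{equation}\label{eq:means}
\frac{f_2+f_4+\dots+f_{2^n}}{n}\longrightarrow f\qquad\text{in }W^{1,p}_\rho
\end{equation}
along any sequence of integers on which the quantity in \eqref{eq:Z} is bounded. The main error made at level $2^k$ has size $2^k\chi_{\{Mg>2^k\}}$, and at each point these errors form a geometric series:
\begin{equation}\label{eq:geom}
\sum_{k=1}^n2^k\chi_{\{Mg>2^k\}}\le 2\min\{Mg,2^n\}.
\end{equation}
Taking the mean therefore gains a factor $1/n$. Its $p$-th power is the factor $1/n^p$ in \eqref{eq:Z}.

Several ingredients are borrowed. Lipschitz truncation is classical; see \cite{AF} and, for metric spaces, \cite{Che,HaK,Sha}. Placing the maximal theorem between two H\"older inequalities, as we do in Lemma~\ref{lem:key}, is taken from Zhikov's argument as presented in \cite[Section 4]{APS}. That argument also involves many truncation levels, since the orthogonality relation is integrated in $\lambda$. What we add is to average the truncations themselves, in the manner of a logarithmic cut-off, after which the other steps can be dropped. We are not aware of an earlier proof of this kind.

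The paper is organized as follows. Section~\ref{sec:2} lists the standard facts we use and proves the two consequences of the Poincar\'e inequality that we need. Section~\ref{sec:3} contains the easy inclusions among the three spaces, followed by a short proof of the first equality in \eqref{eq:main} for general weights. The main theorem is proved in Section~\ref{sec:4}; from the earlier sections it needs only the standard facts and Propositions~\ref{prop:trunc} and~\ref{prop:incl}. Section~\ref{sec:5} treats Muckenhoupt factors and weaker Poincar\'e inequalities.

\section{Sobolev Spaces and Lipschitz Truncation}\label{sec:2}

The metric space $(X,\ud)$ is always complete and separable, and measures on it are Borel and finite on bounded sets. The slope of $f\in\Lip(X)$ is
\[
|\nabla f|(x)=\limsup_{y\to x}\frac{|f(y)-f(x)|}{\ud(x,y)},
\]
with the value $0$ at isolated points.

\begin{defi}[Sobolev space]
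Let $\nu$ be a measure and $q\in[1,\infty)$. For a family $\Gamma$ of absolutely continuous curves $\gamma\colon[0,1]\to X$, let $\Mod_{q,\nu}(\Gamma)$ be the infimum of $\int h^q\,\ud\nu$ over Borel functions $h\ge0$ with $\int_\gamma h\ge1$ for all $\gamma\in\Gamma$. A Borel function $h\geq 0$ is a $q$-weak upper gradient of $f$ if, for some $\tilde f$ equal to $f$ $\nu$-a.e.,
\[
|\tilde f(\gamma(1))-\tilde f(\gamma(0))|\le\int_\gamma h
\]
for all $\gamma$ outside a family of zero modulus. The space $W^{1,q}(X,\ud,\nu)$ consists of those $f\in L^q(\nu)$ which have such an $h$ in $L^q(\nu)$. Among these $h$ there is a $\nu$-a.e.\ smallest one, denoted by $|\nabla f|_{q,\nu}$, and we set
$\|f\|_{W^{1,q}(\nu)}^q=\int(|f|^q+|\nabla f|_{q,\nu}^q)\,\ud\nu$.
\end{defi}

We use the following basic properties, for which see \cite{Sha,HKST}.
\begin{itemize}
\item[(a)] $W^{1,q}(X,\ud,\nu)$ is a Banach space, and $f\mapsto|\nabla f|_{q,\nu}$ is $\nu$-a.e.\ subadditive and absolutely homogeneous.
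\item[(b)] (Locality) $|\nabla f|_{q,\nu}=0$ $\nu$-a.e.\ on $\{f=0\}$.
\item[(c)] If $f\in\Lip(X)$ and $f,|\nabla f|\in L^q(\nu)$, then $f\in W^{1,q}(X,\ud,\nu)$ and $|\nabla f|_{q,\nu}\le|\nabla f|$ $\nu$-a.e.
\end{itemize}
We write $|\nabla f|_w=|\nabla f|_{1,\mm}$, $\|\cdot\|_q=\|\cdot\|_{L^q(\mm)}$, and $f_B=\fint_Bf\,\ud\mm$ for the mean of $f$ on a ball $B$.

\begin{defi}[$\PI_1$ space]
We call $(X,\ud,\mm)$ a $\PI_1$ space if there are constants $D,\tau,\Lambda$ such that $0<\mm(B(x,2r))\le D\,\mm(B(x,r))$ and
\begin{equation}\label{eq:PI}
\fint_{B(x,r)}|f-f_{B(x,r)}|\,\ud\mm\le\tau r\fint_{B(x,\Lambda r)}|\nabla f|\,\ud\mm
\end{equation}
for all $x\in X$, $r>0$ and $f\in\Lip(X)$.
\end{defi}

Until Section~\ref{sec:5} we work in a $\PI_1$ space, and $C$ denotes a constant depending only on $D,\tau,\Lambda$ and $p$. The usual formulations of the Poincar\'e inequality are equivalent: \eqref{eq:PI} also holds for $f\in W^{1,1}(X,\ud,\mm)$, with $|\nabla f|_w$ on the right and possibly larger constants \cite[Theorem 2]{Kei}. We take $\tau,\Lambda$ large enough for both versions.

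Let $M_Rh(x)=\sup_{0<r\le R}\fint_{B(x,r)}|h|\,\ud\mm$ and $Mh=\sup_RM_Rh$. Since $\mm$ is doubling, the Lebesgue differentiation theorem and the maximal theorem hold \cite[Chapters 1 and 2]{Hei}. Thus $Mh<\infty$ a.e.\ if $h\in L^1(\mm)$, and for every $q_0>1$
\begin{equation}\label{eq:max}
\|Mh\|_q\le C(D,q_0)\|h\|_q\qquad\text{for all }q\ge q_0 .
\end{equation}
The uniformity in $q$ follows from the case $q=q_0$ and Jensen's inequality $(Mh)^{q/q_0}\le M(|h|^{q/q_0})$.

The next proposition is well known (see \cite[Section 4]{Che} and \cite{HaK}). We include the standard proof.

\begin{prop}\label{prop:trunc}
Let $f\in W^{1,1}(X,\ud,\mm)$ and $g=|f|+|\nabla f|_w$.
\begin{itemize}
\item[(i)] For every $\lambda>0$ there is a $C\lambda$-Lipschitz function $f_\lambda\colon X\to[-\lambda,\lambda]$ such that $f_\lambda=f$ a.e.\ on $\{Mg\le\lambda\}$.
\item[(ii)] If $f$ is Lipschitz, then $|\nabla f|\le C|\nabla f|_w$ a.e.
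\end{itemize}
\end{prop}

\begin{proof}
Put $h=|\nabla f|_w$. If $\Lambda r\le R$, doubling and the Poincar\'e inequality give $|f_{B(x,r/2)}-f_{B(x,r)}|\le CrM_Rh(x)$. Summing over the radii $2^{-j}r$, we get $|f(x)-f_{B(x,r)}|\le CrM_Rh(x)$ at every Lebesgue point $x$ of $f$. Now let $x,y$ be Lebesgue points at distance $r>0$, with $2\Lambda r\le R$. Since $B(y,r)\subset B(x,2r)\subset B(y,4r)$, we also have $|f_{B(y,r)}-f_{B(x,2r)}|\le CrM_Rh(x)$. Hence
\begin{equation}\label{eq:pointwise}
|f(x)-f(y)|\le C\,\ud(x,y)\bigl(M_Rh(x)+M_Rh(y)\bigr)\qquad\text{if }2\Lambda\,\ud(x,y)\le R .
\end{equation}

(i) On the set of its Lebesgue points in $\{Mg\le\lambda\}$, the function $f$ is bounded by $\lambda$, and it is $C\lambda$-Lipschitz by \eqref{eq:pointwise}. Extend it to $X$ by McShane's lemma and cut it off at $\pm\lambda$. If the set is empty, take $f_\lambda=0$.

(ii) Every point is now a Lebesgue point of $f$. Fix $t,R>0$ and let $x$ be a density point of $E=\{M_Rh\le t\}$ belonging to $E$. As $y\to x$ there are points $y'\in E$ with $\ud(y,y')=o(\ud(x,y))$. Indeed, for fixed $\varepsilon\in(0,1)$ the ball $B(y,\varepsilon\ud(x,y))$ fills a fixed fraction of $B(x,2\ud(x,y))$, so it eventually meets $E$. For $y$ near $x$, \eqref{eq:pointwise} gives
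\[
|f(y)-f(x)|\le\Lip(f)\,\ud(y,y')+Ct\,\ud(x,y').
\]
Thus $|\nabla f|\le Ct$ a.e.\ on $E$. As $R\downarrow0$ the sets $E$ increase and cover almost all of $\{h<t\}$. Letting $t$ run through the positive rationals finishes the proof.
\end{proof}

\section{Weighted Spaces for General Weights}\label{sec:3}

From now on $p\in(1,\infty)$, and $\rho\colon X\to[0,\infty]$ is a Borel function with
\begin{equation}\label{eq:rho}
\rho\in L^1_{\rm loc}(\mm),\qquad\rho^{-1}\in L^{1/(p-1)}(\mm).
\end{equation}
We put $\mu=\rho\mm$. Closed balls in a complete doubling space are compact, so $\mu$ is finite on bounded sets. Since $0<\rho<\infty$ a.e., the measures $\mu$ and $\mm$ have the same null sets.

\begin{defi}[The spaces $W^{1,p}_\rho$ and $H^{1,p}_\rho$]
The space $W^{1,p}_\rho$ consists of those $f\in W^{1,1}(X,\ud,\mm)$ for which
\[
\|f\|_\rho=\Bigl(\int_X\bigl(|f|^p+|\nabla f|_w^p\bigr)\,\ud\mu\Bigr)^{1/p}
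\]
is finite. The closure of $\Lip(X)\cap W^{1,p}_\rho$ in this normed space is $H^{1,p}_\rho$.
\end{defi}

\begin{prop}[The easy inclusions]\label{prop:incl}
We have $H^{1,p}_\rho\subset W^{1,p}(X,\ud,\mu)\subset W^{1,p}_\rho$. Moreover $|\nabla f|_w\le|\nabla f|_{p,\mu}$ a.e.\ for $f\in W^{1,p}(X,\ud,\mu)$, and
\begin{equation}\label{eq:norms}
\|f\|_\rho\le\|f\|_{W^{1,p}(\mu)}\le C\|f\|_\rho\qquad\text{for }f\in H^{1,p}_\rho .
\end{equation}
\end{prop}

\begin{proof}
By H\"older's inequality,
\begin{equation}\label{eq:embed}
\|h\|_1\le\Bigl(\int_X\rho^{-1/(p-1)}\,\ud\mm\Bigr)^{(p-1)/p}\|h\|_{L^p(\mu)} .
\end{equation}
Hence $L^p(\mu)\subset L^1(\mm)$, and $\Mod_{p,\mu}(\Gamma)=0$ implies $\Mod_{1,\mm}(\Gamma)=0$. So if $f\in W^{1,p}(X,\ud,\mu)$, then $|\nabla f|_{p,\mu}$ is an $\mm$-integrable $1$-weak upper gradient of $f$ relative to $\mm$. This proves the second inclusion and the inequality between the gradients.

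If $f\in\Lip(X)\cap W^{1,p}_\rho$, then (c) and Proposition~\ref{prop:trunc}(ii) give $f\in W^{1,p}(X,\ud,\mu)$ and \eqref{eq:norms}. A sequence of such functions converging in $W^{1,p}_\rho$ is therefore Cauchy in the Banach space $W^{1,p}(X,\ud,\mu)$. Its two limits agree, as both are limits in $L^p(\mu)$. This proves the first inclusion and \eqref{eq:norms} in general.
\end{proof}

The rest of this section is not used in the proof of the main theorem. It concerns \cite[Theorem 3.6]{APS}, which is deduced there from the reflexivity of $W^{1,p}_\rho$ and from density in energy. The latter is the following fact, which requires neither doubling nor a Poincar\'e inequality (\cite{AGS}, see also \cite[Theorem 1.1]{EB}): for every $f\in W^{1,p}(X,\ud,\mu)$ there are $u_k\in\Lip(X)\cap L^p(\mu)$ with $|\nabla u_k|\in L^p(\mu)$ and
\begin{equation}\label{eq:energy}
u_k\to f,\qquad|\nabla u_k|\to|\nabla f|_{p,\mu}\qquad\text{in }L^p(\mu).
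\end{equation}
One could also use the reflexivity of $W^{1,p}(X,\ud,\mu)$ proved in \cite{ACD}. We keep \eqref{eq:energy} but avoid reflexivity, by correcting $u_k$ so that it equals $f$ on a large compact set. The idea of obtaining norm convergence from agreement on a compact set also appears in \cite{EP}, for continuous approximations.

\begin{teo}\label{thm:general}
If $(X,\ud,\mm)$ is a $\PI_1$ space and \eqref{eq:rho} holds, then $W^{1,p}(X,\ud,\rho\mm)=H^{1,p}_\rho$.
\end{teo}

\begin{proof}
Let $f\in W^{1,p}(X,\ud,\mu)\subset W^{1,p}_\rho$, let $h=|\nabla f|_{p,\mu}$, and take $u_k$ as in \eqref{eq:energy}, converging also a.e. Fix $\delta>0$. Apply Proposition~\ref{prop:trunc}(i) with $\lambda$ large, and then Egorov's theorem and inner regularity to the finite measure $h^p\mu$. We obtain $F\in\Lip(X)$ and a compact set $K$ such that
\[
\|h\chi_{X\setminus K}\|_{L^p(\mu)}\le\delta,\qquad f=F\text{ on }K,\qquad\varepsilon_k:=\sup_K|u_k-f|\to0 .
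\]
Let $\varphi_k=(\varepsilon_k-\ud(\cdot,K))^+$ and $K_k=\{\ud(\cdot,K)\le\varepsilon_k\}$, with $\varphi_k=0$ and $K_k=\emptyset$ if $K$ is empty. Define
\[
w_k=\max\bigl\{u_k-\varphi_k,\ \min\{F,\,u_k+\varphi_k\}\bigr\}.
\]
This Lipschitz function equals $f$ on $K$ and equals $u_k$ on the open set $X\setminus K_k$. It satisfies
\[
|w_k-u_k|\le\varphi_k,\qquad|\nabla w_k|\le|\nabla u_k|+(1+\Lip(F))\chi_{K_k}.
\]
Hence $w_k\in W^{1,p}(X,\ud,\mu)\subset W^{1,p}_\rho$ and $w_k\to f$ in $L^p(\mu)$. By locality on $K$ and subadditivity elsewhere,
\[
|\nabla(f-w_k)|_w\le\bigl(h+|\nabla u_k|\bigr)\chi_{X\setminus K}+(1+\Lip(F))\chi_{K_k\setminus K}\qquad\text{a.e.}
\]
Since $K$ is compact, $\mu(K_k\setminus K)\to0$. Therefore $\limsup_k\|f-w_k\|_\rho\le2\delta$, and so $f\in H^{1,p}_\rho$. The opposite inclusion is part of Proposition~\ref{prop:incl}.
\end{proof}

\begin{oss}[Equality of the norms]
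In a $\PI_1$ space one has in fact $|\nabla f|=|\nabla f|_w$ a.e.\ for $f\in\Lip(X)\cap W^{1,1}(X,\ud,\mm)$. This is Cheeger's theorem in its version for the exponent $1$, see \cite[Section 13.5]{HKST}. Using it in place of Proposition~\ref{prop:trunc}(ii), as is done in \cite[Remark 3.7]{APS}, gives \eqref{eq:norms} with $C=1$. The identifications in Theorems~\ref{thm:general} and~\ref{thm:main} are thus isometric.
\end{oss}

\section{Identification under Zhikov's Condition}\label{sec:4}

\begin{teo}[Identification of the three spaces]\label{thm:main}
Let $(X,\ud,\mm)$ be a $\PI_1$ space, let $p>1$, and let $\rho$ satisfy \eqref{eq:rho} and \eqref{eq:Z}. Then
\[
H^{1,p}_\rho=W^{1,p}(X,\ud,\rho\mm)=W^{1,p}_\rho .
\]
\end{teo}

By \eqref{eq:Z} there are $L<\infty$ and an infinite set $S$ of integers $n\geq2$ such that
\begin{equation}\label{eq:L}
\|\rho\|_n\|\rho^{-1}\|_n\le Ln^p\qquad\text{for all }n\in S .
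\end{equation}
All limits in $n$ below are taken along $S$. Both factors on the left of \eqref{eq:L} are positive, so both are finite. As $\max\{1,\rho\}\le\rho^n+\rho^{-n}$, the measures $\mm$ and $\mu$ are finite. In particular, bounded Lipschitz functions belong to $W^{1,p}_\rho$. Also, $\|\rho^{-1}\|_n\ge\mm(X)^{1/n-1}\|\rho^{-1}\|_1\ge c$ for some $c>0$ independent of $n$.

We first estimate the right hand side of \eqref{eq:geom}.

\begin{lem}\label{lem:key}
For nonnegative $h\in L^p(\mu)$, let $T_nh=\min\{Mh,2^n\}$. Then
\[
\lim_n\frac1n\|T_nh\|_{L^p(\mu)}=0 .
\]
\end{lem}

\begin{proof}
Set
\[
q=\frac{pn}{n+1},\qquad r=\frac{pn}{n-1},\qquad\theta=\frac qr=1-\frac2{n+1}.
\]
Since $\frac1p=\frac1{pn}+\frac1r$ and $\frac1q=\frac1{pn}+\frac1p$, H\"older's inequality gives
\begin{equation}\label{eq:holder}
\|T_nh\|_{L^p(\mu)}\le\|\rho\|_n^{1/p}\|T_nh\|_r,\qquad
\|h\|_q\le\|\rho^{-1}\|_n^{1/p}\|h\|_{L^p(\mu)} .
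\end{equation}
We have $(T_nh)^r\le2^{n(r-q)}(Mh)^q$ and $n(1-\theta)\le2$. So for large $n$, using \eqref{eq:max} with $q_0=(1+p)/2$,
\[
\|T_nh\|_r\le2^{n(1-\theta)}\|Mh\|_q^\theta\le C\|h\|_q^\theta .
\]
Combining these three inequalities with \eqref{eq:L}, we find
\[
\frac1n\|T_nh\|_{L^p(\mu)}
\le\frac Cn\|\rho\|_n^{1/p}\|\rho^{-1}\|_n^{\theta/p}\|h\|_{L^p(\mu)}^\theta
\le CL^{1/p}c^{(\theta-1)/p}\|h\|_{L^p(\mu)}^\theta .
\]
Since $\theta\to1$, the right hand side tends to $CL^{1/p}\|h\|_{L^p(\mu)}$.

Now apply this bound to $(h-t)^+$, where $t>0$ is fixed. Since $T_nh\le t+T_n((h-t)^+)$ and $\mu$ is finite,
\[
\limsup_n\frac1n\|T_nh\|_{L^p(\mu)}\le CL^{1/p}\|(h-t)^+\|_{L^p(\mu)} .
\]
The lemma follows on letting $t\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:incl} it suffices to prove \eqref{eq:means} for every $f\in W^{1,p}_\rho$. Let $g=|f|+|\nabla f|_w\in L^p(\mu)$, let $f_\lambda$ be as in Proposition~\ref{prop:trunc}(i), and put
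\[
v_n=\frac1n\sum_{k=1}^nf_{2^k}\in\Lip(X)\cap W^{1,p}_\rho .
\]
By locality on $\{Mg\le\lambda\}$ and subadditivity elsewhere,
\[
|f-f_\lambda|+|\nabla(f-f_\lambda)|_w\le(g+C\lambda)\chi_{\{Mg>\lambda\}}\qquad\text{a.e.}
\]
Average this over $\lambda=2,4,\dots,2^n$, sum the geometric series as in \eqref{eq:geom}, and take norms in $L^p(\mu)$. The result is
\[
\|f-v_n\|_\rho\le\frac1n\sum_{k=1}^n\bigl\|g\chi_{\{Mg>2^k\}}\bigr\|_{L^p(\mu)}+\frac Cn\|T_ng\|_{L^p(\mu)} .
\]
Since $Mg<\infty$ a.e., the $k$-th summand tends to $0$ as $k\to\infty$ by dominated convergence, and hence so do the arithmetic means. The last term tends to $0$ by Lemma~\ref{lem:key}. Thus $v_n\to f$ in $W^{1,p}_\rho$.
\end{proof}

\section{Extensions}\label{sec:5}

Two variants of Theorem~\ref{thm:main} are given in \cite[Section 5]{APS}. The same proof covers both.

\subsection{Muckenhoupt factors}
Let $(X,\ud,\mm)$ be a $\PI_1$ space and assume \eqref{eq:rho}. Suppose that $\rho=\omega\eta$, where $\omega$ is an $A_p$ weight, that is,
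\[
\sup_{B\text{ ball}}\Bigl(\fint_B\omega\,\ud\mm\Bigr)\Bigl(\fint_B\omega^{-1/(p-1)}\,\ud\mm\Bigr)^{p-1}<\infty,
\]
and where \eqref{eq:Z} holds for $\eta$ and $\nu=\omega\mm$ in place of $\rho$ and $\mm$. Then \eqref{eq:main} holds.

Indeed, by Muckenhoupt's theorem and the self-improvement of the $A_p$ condition \cite[Chapter I]{ST}, the operator $M$ is bounded on $L^{q_0}(\nu)$ for some $q_0\in(1,p)$. By Jensen's inequality it is uniformly bounded on $L^q(\nu)$ for $q\ge q_0$. The measures $\nu$ and $\mu=\eta\nu$ are finite as before, and then $\mm$ is finite by \eqref{eq:embed}. The proof of Lemma~\ref{lem:key} applies with this $q_0$, with $\eta$ in place of $\rho$, and with the norms $\|\cdot\|_n,\|\cdot\|_q,\|\cdot\|_r$ taken relative to $\nu$. The proof of Theorem~\ref{thm:main} is unchanged.

\subsection{Weaker Poincar\'e inequalities}
Suppose that $\mm$ is doubling and that, for some $s\in[1,p)$, inequality \eqref{eq:PI} holds with the $L^s$ mean of $|\nabla f|$ on the right. By \cite{KZ}, such an $s$ exists as soon as the inequality holds with the $L^p$ mean. Define $W^{1,p}_\rho$ and $H^{1,p}_\rho$ using $W^{1,s}(X,\ud,\mm)$ and $|\nabla f|_{s,\mm}$. Then \eqref{eq:rho} and \eqref{eq:Z} again imply \eqref{eq:main}.

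To see this, replace $Mh$ throughout by $(M|h|^s)^{1/s}$, and do likewise for $M_R$. The new operator is subadditive, and it is uniformly bounded on $L^q(\mm)$ for $q\ge(s+p)/2$. The equivalence of Poincar\'e inequalities in \cite{Kei} holds for every exponent. Finally, since $\mm$ is finite, the second inequality in \eqref{eq:holder} with $n\in S$ large shows that $L^p(\mu)$ embeds continuously in $L^s(\mm)$, and this replaces \eqref{eq:embed}. With these substitutions the proofs of Propositions~\ref{prop:trunc} and~\ref{prop:incl} and those of Section~\ref{sec:4} apply as written.

\end{document}
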